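# Fully Dynamic Agglomerative Clustering of Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tseng, Dhulipala, and Shun showed that dynamic hierarchical agglomerative clustering (HAC) on graphs needs nearly linear work per operation under average, weighted average, and complete linkage, even with $n^{o(1)}$-approximation, assuming the strong exponential time hypothesis. We show that all three linkages admit fast dynamic algorithms when the input is a set of points in a metric space. Let $\Delta$ be the aspect ratio.

Our first result is a deterministic algorithm that explicitly maintains a $(1+\varepsilon)$-approximate dendrogram in any metric of constant doubling dimension. For fixed $\varepsilon$, it takes $O(\log\Delta)$ worst-case work per point insertion or deletion, which is optimal. In Euclidean space of fixed dimension it is also parallel batch-dynamic.

Our second result needs no bound on the dimension. For every $\eta>0$, we maintain a constant-approximate dendrogram in any metric using $O(\Delta^\eta)$ amortized pointer changes and near-neighbor operations per update. In $\mathbb R^m$ this gives $O(m(n\Delta)^\eta)$ work per update.

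Both relaxations are necessary. An update can force $\Omega(n)$ changes to an exact dendrogram on the line, and to a $1.02$-approximate dendrogram in a general metric.

## 1 Introduction

HAC builds a hierarchy over a data set by repeatedly merging the two closest clusters. A *linkage function* defines closeness, and the tree of merges is called the *dendrogram*. A run of HAC is *$\lambda$-approximate* if every merge costs at most $\lambda$ times the cheapest merge available at that moment [13].

When the data changes, one would like to repair the dendrogram rather than recompute it. Tseng, Dhulipala, and Shun [19] studied this problem on similarity graphs, because a single point update rewrites a whole row of the distance matrix. They handled single linkage through minimum spanning forests. For average, weighted average, and complete linkage they proved polynomial conditional lower bounds, and they asked which classes of inputs escape those bounds.

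The classical input to HAC is a set of points. This suggests two questions: (1) Can an approximate dendrogram of a point set be maintained with far less work than it takes to read one row of the distance matrix? (2) How does the achievable approximation depend on the geometry?

We answer the first question positively for all three linkages. For the second, we show that $1+\varepsilon$ is achievable in bounded dimension, whereas general metrics allow a large constant but not a small one. To our knowledge, these are the first dynamic algorithms for either average linkage that have both an approximation guarantee and a sublinear update bound. Table 1 summarizes the results.

| Input | Approximation | Cost per update | Source |
|---|---|---|---|
| Weighted graphs | $n^{o(1)}$ | $\Omega(n^{1-o(1)})$ work per update or query, under SETH | [19] |
| Constant doubling dimension | $1+\varepsilon$ | $O(\varepsilon^{-O(1)}\log\Delta)$ worst-case work | Theorem 4.5 |
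| Any metric | $2^{O(1/\eta)}$ | $O(\Delta^\eta)$ amortized changes | Theorem 5.4 |
| $\mathbb R^m$, any $m$ | $2^{O(1/\eta)}$ | $O(m(n\Delta)^\eta)$ amortized work | Corollary 5.5 |
| The line | $1+\varepsilon$ | $\Omega(\varepsilon^{-1}\log\Delta)$ changes | Theorem 6.1 |
| The line | exact | $\Omega(n)$ changes | Theorem 6.1 |
| Some metric with $\Delta=O(n^{1/5})$ | below $1.03$ | $\Omega(n)$ changes | Theorem 6.2 |

*Table 1. Each row holds for average, weighted average, and complete linkage. A "change" is a changed pointer in the dendrogram.*

Our contributions are as follows.

- In doubling metrics, we show that each distance scale of approximate HAC can be completed in a constant number of local rounds, and that only boundedly many clusters meet any region of that scale. An update therefore affects a bounded number of clusters per scale. The method extends to parallel batches and to centroid linkage (Section 4).
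- We reduce dynamic HAC in an arbitrary metric to dynamic near-neighbor search. One dendrogram serves all three linkages (Section 5).
- We prove unconditional lower bounds on the number of dendrogram changes (Section 6).

The constants in our upper bounds are large, and we make no claim of practicality. We do not treat Ward's linkage.

## 2 Related work

**Dynamic HAC.** The closest work is DynHAC [20], which maintains a $(1+\varepsilon)$-approximate average-linkage dendrogram of a graph by rerunning HAC on the affected parts of a partition, round by round. The bounds of [19] rule out a general guarantee on its update time. Section 4 uses the same repair pattern, with geometric partitions for which we can bound the affected region. Online heuristics [11, 15, 16] have no comparable guarantees.

**Single linkage.** Minimum spanning forests can now be maintained in polylogarithmic worst-case time with high probability [14]. De Man, Dhulipala, and Gowda [7] study explicit single-linkage dendrograms.

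**Static approximate HAC.** Near-neighbor search yields subquadratic algorithms for several linkages [1, 4, 17]. Processing merges in geometrically growing phases is a standard device [8]. Bateni et al. [5] give parallel algorithms for centroid and Ward's linkage in low dimensions. Our lower bound on the line adapts their example of slowly increasing gaps.

**Dynamic hierarchies of points.** Net hierarchies [6, 12] underlie dynamic algorithms for $k$-center and diameter clustering [9, 18]. A net hierarchy already gives a constant approximation to complete linkage. It gives no such guarantee for average linkage, because it may keep two heavy, nearby clumps in different clusters across many scales. Our density bound builds on the packing-and-halving analysis of complete linkage by Ackermann et al. [2].

## 3 Preliminaries

**Model.** Points come from a metric space with distance $d$. Any two distinct points that ever appear are at distance between $1$ and a known bound $\Delta\ge2$. At most $n$ points are present at once, and initially there are none. Arithmetic operations and distance evaluations take unit work, even for deleted points. We write $B(x,r)$ for a closed ball.

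A metric has *doubling dimension* $\kappa$ if every ball is covered by $2^\kappa$ balls of half the radius. Then, for $\rho\ge1$, a ball of radius $\rho r$ is covered by $(2\rho)^\kappa$ balls of radius $r$. The notation $O_\kappa(\cdot)$ hides factors that depend only on $\kappa$.

**Linkages.** Each cluster $A$ carries a probability distribution $\mu_A$ on its points. For average and complete linkage, $\mu_A$ is uniform. For weighted average linkage, a merge sets $\mu_{A\cup B}=(\mu_A+\mu_B)/2$.

Let $\bar d(A,B)$ be the expected distance between independent samples from $\mu_A$ and $\mu_B$. We identify a point with its singleton cluster. The function $\bar d$ obeys the triangle inequality.

The linkage $\ell(A,B)$ equals $\bar d(A,B)$ for the two average linkages, and equals $\max_{p\in A,q\in B}d(p,q)$ for complete linkage. We allow $A=B$ in these formulas. In all cases $\bar d\le\ell$. The *cost* of merging $A$ and $B$ is $\ell(A,B)$.

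**Lemma 3.1.** *Suppose that $X$ is formed by merging clusters $A_1,A_2,\dots$, and $Y$ by merging other clusters $B_1,B_2,\dots$. Then $\mu_X=\sum_i\alpha_i\mu_{A_i}$ and $\mu_Y=\sum_j\beta_j\mu_{B_j}$ are convex combinations, and*
$$\ell(X,Y)\ \ge\ \sum_{i,j}\alpha_i\beta_j\,\ell(A_i,B_j).$$
*In particular, merging never decreases the minimum linkage. Also, $\ell(X,X)$ is at most the largest cost of a merge used to form $X$ from singletons.*

*Proof.* The inequality is an equality for the average linkages. For complete linkage, the left side is the largest $\ell(A_i,B_j)$. The last claim follows by induction from $\ell(A\cup B,A\cup B)\le\max\{\ell(A,A),\ell(B,B),\ell(A,B)\}$. ∎

**Dynamic HAC.** After every insertion or deletion, we must store a binary tree with parent and child pointers that is the dendrogram of some $\lambda$-approximate run on the current points. By Lemma 3.1, it suffices to order the merges in stages so that each merge costs at most $\lambda$ times the minimum linkage at the start of its stage.

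## 4 Dynamic HAC in doubling metrics

We first describe a static algorithm whose decisions are local, and then show how to repair its execution.

### 4.1 Background

We use a standard insertion-only hierarchy of nets [6, 12]. The set $N_0$ holds every point ever inserted, and $N_0\supseteq N_1\supseteq\cdots$. Points of $N_j$ are at least $2^j$ apart. Each point of $N_{j-1}$ has a parent in $N_j$ at distance less than $2^j$, which is the point itself if it belongs to $N_j$. Hence the level-$j$ ancestor $\pi_j(p)$ of $p$ satisfies $d(p,\pi_j(p))<2^{j+1}$.

The first point joins every net. To insert a later point $p$, find the least $j$ with $d(p,N_j)<2^j$, add $p$ to all lower nets, and give it a parent in $N_j$. Deletions do not alter the nets.

For $C\ge2$, the points of $N_j$ within $C2^j$ of $p$ are children of the points of $N_{j+1}$ within $C2^{j+1}$ of $p$. One top-down pass therefore lists these points at all levels, in $C^{O(\kappa)}$ work per level.

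### 4.2 A local algorithm

We may assume that $\varepsilon\le1/5$ is smaller than a constant depending on $\kappa$, which is fixed in Lemma 4.4. Phase $i=0,1,\dots$ has threshold $r_i=(1+\varepsilon)^i$. The last phase is the first one with $(1-\varepsilon)r_i>\Delta$. Within a phase we write $r=r_i$.

**Rounding.** Let $h$ be the largest level with $2^{h+1}\le\varepsilon r/16$, or $h=0$ if there is none. Put $\hat p=\pi_h(p)$, so that $d(p,\hat p)\le\varepsilon r/16$. The *histogram* of $A$ is the image of $\mu_A$ under $p\mapsto\hat p$. The linkage $\hat\ell$ computed from histograms satisfies $|\hat\ell-\ell|\le\varepsilon r/8$.

**Cells.** Let $g$ be the least level for which $R=2^{g+1}$ is at least $24r/\varepsilon$. The points of $N_g$ are the *sites*, and every point is within $R$ of a site. When a site is created, we color it greedily so that sites within distance $4R$ have different colors. This uses $\chi=2^{O(\kappa)}$ colors.

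A cluster *lies in the cell* of site $z$ if its histogram puts more than half of its mass in $B(z,2R)$. A cluster lies in at most one cell of each color. The union of two clusters in a cell lies in that cell.

**Algorithm 1.** Phase $i$ has one *round* for each color. In that round, process each cell of the color independently: while two clusters in the cell have $\hat\ell\le r$, merge any two such clusters.

Every merge through phase $i$ costs at most $(1+\varepsilon)r_i$. By Lemma 3.1, all clusters in this phase satisfy
$$\ell(A,A)\le(1+\varepsilon)r_i\le2r_i.\tag{1}$$

**Lemma 4.1.** *During phase $i$, every cluster has diameter at most $Dr_i$, where $D=1200\chi/\varepsilon^2$.*

*Proof.* Let $A$ lie in the cell of $z$. By (1) and Markov's inequality, some $q\in A$ with $\hat q\in B(z,2R)$ has $\bar d(q,A)\le4r$. Thus $\bar d(z,A)\le3R$, and any two clusters in the cell have $\bar d\le6R$.

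Define $\operatorname{rad}(A)=\max_{p\in A}\bar d(p,A)$. Suppose that a round forms $X$, and that $p\in X$ belonged to $A$ when the round began. Then
$$\bar d(p,X)\le\bar d(p,A)+\bar d(A,X)\le\operatorname{rad}(A)+6R.$$
Since $R<48r/\varepsilon$, summing over all rounds so far gives $\operatorname{rad}(X)\le600\chi r_i/\varepsilon^2$. The diameter is at most twice this. ∎

Merges in later rounds may involve clusters whose cell has already been processed. The next lemma shows that one pass over the colors is nevertheless enough.

**Lemma 4.2.** *At the end of phase $i$, distinct clusters $X,Y$ satisfy $\ell(X,Y)\ge(1-\varepsilon)r_i$.*

*Proof.* We may assume $\ell(X,Y)<r$. By (1) and averaging, some $x\in X$ has $\bar d(x,X)+\bar d(x,Y)\le3r$. Let $z$ be a site within $R$ of $x$. Consider the constituents $A_j$ of $X$ and $B_k$ of $Y$ just after the round for the color of $z$, with weights $\alpha_j,\beta_k$ as in Lemma 3.1.

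A constituent outside the cell of $z$ has at least half of its mass at distance more than $R-\varepsilon r/16\ge R/2$ from $x$. Its mean distance from $x$ is thus at least $R/4$. So the weights of all such constituents, in $X$ and $Y$ together, sum to at most $12r/R\le\varepsilon/2$.

Any two constituents inside the cell were left unmerged, so their linkage exceeds $(1-\varepsilon/8)r$. Lemma 3.1 now gives $\ell(X,Y)\ge(1-\varepsilon/2)(1-\varepsilon/8)r\ge(1-\varepsilon)r$. ∎

Consequently, Algorithm 1 ends with one cluster, and its approximation ratio is at most $(1+\varepsilon)^2/(1-\varepsilon)\le1+4\varepsilon$.

### 4.3 Bounding the density of clusters

Clusters with large linkage may overlap in space, so ordinary packing does not bound their number. We first handle clusters whose mutual linkage exceeds their self-linkage by a margin.

**Lemma 4.3.** *Let $0<\xi<1$ and $\rho\ge1$. Suppose that a family of clusters is contained in a ball of radius $\rho r$, that each has $\ell(A,A)\le r$, and that distinct members have $\ell(A,B)\ge(1+\xi)r$. Then the family has $O_{\kappa,\xi}(\rho^\kappa)$ members.*

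*Proof.* Each $A$ has a point $x_A$ with $\bar d(x_A,A)\le r$. After covering the ball, it suffices to bound by $O_{\kappa,\xi}(1)$ the number of clusters with $x_A$ in a given ball $B(x,r)$.

*Complete linkage:* These clusters are contained in $B(x,2r)$. Partition that ball into $O_{\kappa,\xi}(1)$ parts of diameter at most $\xi r/2$. Two clusters that meet exactly the same parts would have linkage at most $(1+\xi/2)r$. So each set of parts occurs at most once.

*Average linkages:* Each cluster has $\bar d(x,A)\le2r$. Put
$$\varphi(p,q)=d(x,p)+d(x,q)-d(p,q),$$
so that $0\le\varphi(p,q)\le2\min\{d(x,p),d(x,q)\}$. Let $\varphi(A,B)$ be its mean under $\mu_A\times\mu_B$. For distinct clusters,
$$\varphi(A,A)+\varphi(B,B)-2\varphi(A,B)=2\ell(A,B)-\ell(A,A)-\ell(B,B)\ge2\xi r.\tag{2}$$

Let $T=100/\xi$. Each cluster has mass at most $2/T$ outside $B(x,Tr)$. Ignoring this mass changes each mean in (2) by at most $2\cdot(2/T)\cdot4r=0.16\xi r$.

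Partition $B(x,Tr)$ into $O_{\kappa,\xi}(1)$ parts of diameter at most $\xi r/100$. Replacing points by representatives of their parts changes each mean by at most a further $0.04\xi r$.

Let $m_A$ be the vector of masses of $A$ in the parts, and let $\Phi$ be the matrix of $\varphi$ on the representatives. Then (2) implies $(m_A-m_B)^\top\Phi\,(m_A-m_B)\ge\xi r$. The entries of $\Phi$ lie in $[0,2Tr]$, so $\|m_A-m_B\|_1^2\ge\xi/(2T)$. A unit cube of dimension $O_{\kappa,\xi}(1)$ contains only $O_{\kappa,\xi}(1)$ vectors that are this far apart. ∎

Our clusters need not have a margin. However, a cluster that goes unmerged for a while acquires one, and clusters that do merge reduce the count.

**Lemma 4.4.** *For $\rho\ge D$, a ball of radius $\rho r_i$ meets $O_\kappa(\rho^\kappa)$ clusters at any time during phase $i$.*

*Proof.* Let $M$ be the maximum, over $i$ and $x$, of the number of clusters that meet $B(x,Dr_i)$ at the end of phase $i$. It suffices to show $M=O_\kappa(D^\kappa)$. Indeed, larger balls can be covered, and the clusters during phase $i$ are unions of those at the end of phase $i-1$ (or of points, if $i=0$).

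Choose an integer $J=J(\kappa)$ with $(8(J+1))^\kappa\le2^{J-1}$, and require $\varepsilon\le1/(10J)$. Let $q=\lceil1/(J\varepsilon)\rceil$. Then $(1+\varepsilon)^q\ge1+1/J$ and $(1+\varepsilon)^{qJ}<4$.

Take $i$ and $x$ attaining $M$. If $i<qJ$, then $r_i<4$ and the ball contains only $O_\kappa(D^\kappa)$ points. Otherwise put $i_j=i-(J-j)q$ for $0\le j\le J$. Let $M_j$ count the clusters at the end of phase $i_j$ that meet $B(x,(J-j+1)Dr_i)$. Then $M_J=M$, and by covering, $M_0\le(8(J+1))^\kappa M$.

Consider a cluster counted by $M_{j+1}$. Either it already existed at the end of phase $i_j$, or it is a union of at least two clusters from that time. In the second case, Lemma 4.1 shows that all of these clusters are counted by $M_j$.

Clusters of the first kind have self-linkage at most $(1+\varepsilon)r_{i_j}$ by (1). Their mutual linkage is at least $(1-\varepsilon)(1+1/J)r_{i_j}$ by Lemma 4.2. The ratio of these bounds is at least $1+1/(2J)$, so Lemma 4.3 bounds their number by some $U=O_\kappa(D^\kappa)$.

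Hence $M_{j+1}\le U+M_j/2$. It follows that $M\le2U+2^{-J}M_0\le2U+M/2$, so $M\le4U$. ∎

### 4.4 The dynamic algorithm

**Theorem 4.5.** *For each of the three linkages, a $(1+\varepsilon)$-approximate dendrogram in a metric of doubling dimension $\kappa$ can be maintained deterministically in $O_\kappa(\varepsilon^{-O(\kappa)}\log\Delta)$ worst-case work per insertion or deletion.*

*Proof.* We maintain an execution of Algorithm 1 with parameter $\varepsilon/4$, which we continue to call $\varepsilon$. Call a quantity *bounded* if it is $O_\kappa(\varepsilon^{-O(\kappa)})$.

*Representation:* For each round, we store a record for every cluster entering it. The record holds the histogram, the dendrogram node, and a pointer to the record that the cluster becomes in the next round. It is listed under the site $\pi_g(q)$ of one of its points $q$.

Histograms have bounded support by Lemma 4.1. They are combined by taking convex combinations, and they are coarsened between phases by following parent pointers in the nets.

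A *bin* of a round is either the set of records in one cell of that round's color, or a single record that lies in no such cell. The outputs of a bin are computed from its records alone.

*Update:* To insert or delete $p$, update the nets and colors if necessary, and add or remove the record of $\{p\}$ in the first round. Then process the rounds in order.

Call a bin *dirty* if it gains or loses a record, including bins that appear or disappear. If $p$ has just become a site of the current color, we also test the nearby records for membership in its new cell. For every dirty bin, discard its old merges and outputs, and run it again. The discarded and the new outputs are the changes passed to the next round.

The result is an execution of Algorithm 1 on the current points. Every ancestor of a discarded dendrogram node is also discarded, so the stored tree is the dendrogram of this execution.

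*Work:* Suppose that all changed records entering a round of phase $i$ have their points within distance $\sigma$ of $p$. By Lemma 4.1, every cluster in a cell is contained in the ball of radius $2Dr_i$ around its site. The site of a dirty cell is therefore within $\sigma+2Dr_i$ of $p$. So the changed outputs lie within $\sigma+4Dr_i$ of $p$.

Summing over all rounds so far, every change in phase $i$ lies within $8\chi Dr_i/\varepsilon$ of $p$. By Lemma 4.4, this region meets a bounded number of clusters, both before and after the update. It also contains a bounded number of sites, which the top-down pass of Section 4.1 finds. Each round thus takes bounded work, and there are $O(\chi\varepsilon^{-1}\log\Delta)$ rounds. ∎

The space is $O_\kappa(\varepsilon^{-O(\kappa)}\log\Delta)$ per point ever inserted. The records also answer threshold queries like those of [19]. Given points $s,t$ and $\theta\ge1$, follow their records to the end of the first phase with $(1-\varepsilon)r_i>\theta$, or of the last phase. At that time all linkages exceed $\theta$, and all merges so far cost at most $(1+O(\varepsilon))\theta$.

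**Corollary 4.6.** *Fix $\varepsilon$ and $\kappa$. For integer points in Euclidean space $\mathbb R^\kappa$, a batch of $k$ updates takes $O(k\log\Delta)$ expected work and $O(\log\Delta\log n)$ span with high probability.*

*Proof.* Replace $N_j$ by the lattice $2^{\max\{0,j-j_0\}}\mathbb Z^\kappa$, where $j_0$ is a constant with $2^{j_0}\ge\sqrt\kappa$. Let $\pi_j$ round coordinates down, and color sites by their residues modulo a constant. Only the constants in the analysis change, and all sites now exist in advance.

In each round, the changes lie near one of the $k$ updated points, so there are $O(k)$ of them. Store the bins in a parallel dictionary, group the changes by bin with a semisort, and rerun the dirty bins independently. These primitives take $O(k)$ expected work and $O(\log n)$ span with high probability (see [10, 19]). ∎

### 4.5 Centroid linkage

Under centroid linkage, a merge costs the distance between the two centroids. Lemma 3.1 fails for this linkage, but a different locality argument applies.

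**Theorem 4.7.** *For fixed $\varepsilon$ and $\kappa$, a $(1+\varepsilon)$-approximate centroid-linkage dendrogram in $\mathbb R^\kappa$ can be maintained deterministically in $O(\log\Delta\cdot\log^{O(\kappa)}n)$ worst-case work per update.*

*Proof.* Identify each cluster with its centroid. Phase $i\ge1$ begins with all distances at least $r_{i-1}$, and will end with all distances greater than $r=r_i$.

A *move* merges two clusters at distance at most $r$. It then merges the new cluster with its nearest neighbor for as long as that neighbor is closer than $r_{i-1}$. The first merge is $(1+\varepsilon)$-approximate, and the others are exact. A move restores the separation $r_{i-1}$.

A merge that grows a cluster from size $a$ to size $b$ shifts it by at most $r(1-a/b)\le r\ln(b/a)$. Hence nested clusters within a phase are at most $r\ln n$ apart.

Put $R=2r(1+\ln n)$. Take a grid of sites with every location within $R$ of a site, and use $O(1)$ colors so that equally colored sites are more than $6R$ apart. In the round for site $z$, make moves while some pair at distance at most $r$ has a member in $B(z,2R)$. These moves depend on and affect only clusters in $B(z,3R)$, so sites of one color are independent.

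Suppose that the phase ends with $X$ and $Y$ at distance at most $r$. Take a site $z$ within $R$ of $X$, and call a cluster *late* if it was formed after the round for $z$. Any pair at distance at most $r$ with a member in $B(z,2R)$ must include a late cluster. So $X$ or $Y$ is late. All of its descendants in this phase lie in $B(z,2R)$, so each late one has a late child. This gives an infinite descending chain, which is impossible.

Now repair the execution as in Theorem 4.5, with the balls $B(z,3R)$ as bins and a search tree over the sites. Changed centroids stay within $O(R)$ of the update. By separation, there are $\log^{O(\kappa)}n$ of them per round. ∎

## 5 Dynamic HAC in arbitrary metrics

Without a bound on the dimension, one cluster can have arbitrarily many neighbors, so the preceding repair is too expensive. We instead use two certificates of separation. A cluster that is spread out has large linkage to every other cluster, wherever that cluster lies. A concentrated cluster only needs to stay away from other concentrated clusters.

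### 5.1 Background

A *$\gamma$-approximate index* with radius $\sigma$ stores points under insertions and deletions. A query at $c$ either returns a stored point within $\gamma\sigma$ of $c$ or fails. It may fail only if no stored point is within $\sigma$ of $c$.

Fix $\delta=1/1000$ and a scale $r$. Call two points *far* if their distance exceeds $3r$.

**Lemma 5.1.** *Given a nonempty set $S$, in $O(|S|)$ expected work we can find either*

1. *a point $c\in S$ such that at least $(1-\delta)|S|$ points of $S$ lie in $B(c,3r)$, or*
2. *at least $\delta|S|/4$ disjoint far pairs in $S$.*

*Proof.* Let $U$ be the set of points not yet paired. Repeat the following step until one of the outcomes is reached. Draw $c,c'$ independently and uniformly from $U$. With probability $1/|S|$, test $c$ for outcome 1. Then pair $c$ with $c'$ if they are far. A step takes $O(1)$ expected work.

Let $f$ be the current probability that $c$ and $c'$ are far. Each step with $f>\delta/4$ adds a pair with probability more than $\delta/4$, so there are $O(|S|)$ such steps in expectation.

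If $f\le\delta/4$, then at least half of the choices of $c$ are far from at most $\delta|U|/2$ points of $U$. Fewer than $\delta|S|/2$ points are paired, so these choices satisfy outcome 1. Such a step therefore terminates with probability at least $1/(2|S|)$. ∎

### 5.2 One layer

A *layer* at scale $r$ receives a changing partition of points into *blocks*. Each input operation adds one point to a new or existing block, or removes one point. We are promised that any two points that ever belong to the same block are within distance $r$.

The layer partitions the blocks into *groups*. All sizes count points. A group records its size $b$ at creation and counts its *changes*, meaning the points that have since entered or left. A point is *old* if it has been in the group continuously since creation. There are two kinds of groups.

- A *loose* group is created with at least $\delta b/4$ disjoint far pairs. It becomes *due* after at least $\delta b/8$ changes.
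- A *tight* group has a fixed center. Its original blocks stay within $4r$ of the center for as long as they exist. It becomes *due* after at least $b/4$ changes.

The centers are stored in a $\gamma$-approximate index with radius $100r$. A due group is dissolved immediately, so at least $3/4$ of the points of each tight group are old. Blocks without a group wait in a queue.

**Algorithm 2.**

*Input operation.* If it creates a block $\{p\}$, call Place$(\{p\},p)$. Otherwise apply it to the block's group $H$, count one change, and call Check$(H)$ if $H$ is due. Then, while the queue is nonempty, remove a block $G$ and call Place$(G,c)$ with any $c\in G$.

*Check$(S)$.* Dissolve the groups that make up $S$, removing their centers from the index. If $S$ is nonempty, apply Lemma 5.1.

- In outcome 2, make $S$ a loose group.
- In outcome 1, queue every block with no point in $B(c,3r)$. Call Place$(G,c)$ on the union $G$ of the remaining blocks.

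*Place$(G,c)$.* Let $g=|G|$. Repeatedly query the index at $c$ and take the returned group out of the index. Stop when a query fails or the groups taken contain at least $g/100$ points.

1. If a query failed, dissolve the groups taken and queue their blocks. Make $G$ a tight group with center $c$.
2. Otherwise, if the last group taken, $H$, has $|H|\ge g$, put all the groups back. Add the blocks of $G$ to $H$, count $g$ changes, and call Check$(H)$ if $H$ is due.
3. Otherwise, call Check on the union of $G$ and all groups taken.

In every call to Place, the blocks of $G$ stay within $4r$ of $c$ throughout their lives. A new center is created only after a failed query, so centers are always more than $100r$ apart.

**Merge order.** Within a group, we merge the blocks one at a time into a growing cluster. In a tight group, a block containing an old point comes last. In a loose group, the two blocks of a surviving far pair come last. Linked lists maintain this order with $O(1)$ changes per point added, removed, or moved.

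**Lemma 5.2.** *Any two points that ever belong to the same group are within $408\gamma r$. After each input operation, distinct groups have linkage at least $\delta r/3$ under all three linkages.*

*Proof.* *Diameter:* A tight group receives new blocks only in case 2, so its points stay within $(100\gamma+4)r$ of its center. The union in case 3 stays within $(200\gamma+4)r$ of $c$. A loose group is formed from such a union or from an earlier group, and it never receives new blocks.

*Two tight groups:* Their original blocks are more than $92r$ apart. These blocks carry at least $3/4$ of the uniform mass of each group. By the merge order, they also carry at least $1/2$ of the weighted-average mass. The linkage is therefore at least $23r$.

*A loose group $H$:* More than $\delta b/8$ of its far pairs survive, and $|H|\le(1+\delta/8)b$. For any point $q$, the two distances from $q$ to a far pair sum to more than $3r$. Hence the mean distance from $q$ to $H$ under the uniform distribution is at least $\delta r/3$. This handles average and complete linkage.

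For weighted average linkage, the last two blocks each have mass at least $1/4$, and all distances between them exceed $r$. So $\bar d(q,H)\ge r/4$ for every $q$. ∎

It remains to show that reorganizations cannot keep triggering one another. Charge $|S|$ *units* to Check$(S)$ and $|G|$ units to Place$(G,c)$, excluding nested calls. Each unit covers $O(1)$ index operations, $O(1)$ changes of group membership, and $O(1)$ expected other work.

**Lemma 5.3.** *Any $t$ input operations use $O(t)$ units. The constant is absolute, and the bound holds for all random choices.*

*Proof.* Call an invocation of Place *clear* if it starts with no indexed center within $20r$ of $c$. We supply credits as follows.

- A clear Place starts with $8$ credits per point. Any other Place starts with $200$ per point, and queued blocks hold $200$ per point.
- A change to a tight group deposits $5$ credits if it is made by a clear Place. We call such a change *cheap*. Every other change to a tight group deposits $150$.
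- A change to a loose group deposits $202\cdot9/\delta$.

An input operation can pay these amounts with $O(1)$ credits. We verify that every call can pay for itself and for its successors.

*Cost of Check.* In outcome 2, Check needs one credit per point. In outcome 1, it queues at most $\delta|S|$ points. It then needs at most $10$ credits per point if the ensuing Place is clear, and at most $202$ otherwise.

*Place, cases 1 and 2.* Place itself costs $g$. Case 1 queues fewer than $g/100$ points, which needs at most $2g$ more credits. Case 2 deposits $5g$ if the call is clear and $150g$ otherwise. The supplied credits suffice in both cases.

*Place, case 3.* The union $S$ has fewer than $3g$ points. The groups taken contain at least $3g/400>\delta|S|$ old points, and also $g>\delta|S|$. So if Check has outcome 1 with point $c'$, then $B(c',3r)$ contains both a point of $G$ and an old point of some group $H$ that was taken.

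If the current Place is clear, those two points are more than $12r$ apart, which is impossible. Thus outcome 2 occurs, and $4g$ credits suffice in total.

If the current Place is not clear, outcome 1 puts $c'$ within $7r$ of the center of $H$. All remaining centers are more than $100r$ from that center, so the next Place is clear. Thus $31g$ credits suffice in total.

*A due loose group.* After $u\ge\delta b/8$ changes, its size is at most $b+u\le9u/\delta$. The deposits provide $202$ credits per point.

*A due tight group.* Let $c_H$ be its center, $S\neq\emptyset$ its current set of points, and $u\ge b/4$ its number of changes. Then $|S|\le5u$, so the deposits pay for outcome 2. Suppose that outcome 1 occurs, with point $c'$.

Before the step that made it due, the group had fewer than $5b/4$ points, and that step at most doubled it. At most $\lceil b/4\rceil$ old points have left, so at least $b/2$ remain. (If $b=1$ and the old point left, then $S$ would be empty.) Hence at least a fifth of $S$ is old, and $B(c',3r)$ contains an old point.

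It follows that $d(c',c_H)\le7r$. The next Place is therefore clear, and Check needs at most $10|S|\le50u$ credits.

It also follows that $B(c',3r)\subseteq B(c_H,10r)$. A cheap change adds a point more than $16r$ from $c_H$. That point either has since been removed, by a change that is not cheap, or is among the at most $\delta|S|\le5\delta u$ points outside $B(c',3r)$.

If $v$ changes are cheap, this gives $v\le(u-v)+5\delta u$. So at least $u/3$ changes are not cheap. They deposited at least $50u$ credits, as required. ∎

### 5.3 The hierarchy

**Theorem 5.4.** *Let $\gamma\ge1$ and $0<\eta\le1$. In any metric, one can maintain a single dendrogram that is $\gamma^2\,2^{O(1/\eta)}$-approximate for all three linkages. An update uses, amortized, $O(\Delta^\eta)$ pointer changes, $O(\Delta^\eta)$ operations on $\gamma$-approximate indices, and $O(\Delta^\eta)$ expected other work. Given correct indices, the output is always correct, even against an adaptive adversary.*

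*Proof.* Let $K\ge408\gamma$ be a parameter. Use layers at scales $r_i=K^i$ for $0\le i<L$, stopping as soon as $\delta r_{L-1}/3>\Delta$. Then $L\le\log_K\Delta+4$.

The blocks of layer $0$ are the individual points. The blocks of layer $i+1$ are the groups of layer $i$, which satisfy the required promise by Lemma 5.2. When a layer finishes its operations, it passes its changes of membership to the next layer, with removals first and additions second.

*Correctness:* Order the merges by layer. Those in layer $i$ cost at most $408\gamma r_i\le Kr_i$. When they begin, the minimum linkage is at least $\delta r_i/(3K)$, by Lemma 5.2 or because distinct points are at least $1$ apart. The run is therefore $3000K^2$-approximate. The last layer has only one group.

*Work:* By Lemma 5.3, there is an absolute constant $C$ such that each layer passes on at most $C$ operations per operation received, amortized. A group with one block contributes no dendrogram node, and skipping over such groups costs $O(L)$ per change. The amortized cost is thus $O(LC^L)=O((2C)^L)$. Taking $K=\max\{408\gamma,(2C)^{1/\eta}\}$ makes this $O(\Delta^\eta)$. ∎

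With a linear scan as the index, the work is $O(n\Delta^\eta)$ in any metric. Euclidean space allows sublinear work.

**Corollary 5.5.** *Fix $\eta\in(0,1]$. In $\mathbb R^m$, a dendrogram that is $2^{O(1/\eta)}$-approximate for all three linkages can be maintained in $O(m(n\Delta)^\eta)$ expected amortized work per update. Against an oblivious adversary, the guarantees hold with high probability over any polynomially long update sequence.*

*Proof.* Rebuild after every $n$ updates. In each period, all centers and query points belong to a fixed set of at most $N=2n$ input points.

Andoni and Indyk [3] give hash functions, computable in $mN^{o(1)}$ work, with the following properties. Points within distance $\sigma$ collide with probability at least $N^{-1/\gamma^2-o(1)}$. Points farther apart than $\gamma\sigma$ collide with probability at most $1/N$.

Use $T=N^{1/\gamma^2+o(1)}$ hash tables. Fix input points $p,q$ within distance $\sigma$. With constant probability, they collide in some table, while $q$ has at most $10T$ collisions with input points farther than $\gamma\sigma$. Keep $O(\log(n\Delta))$ independent copies, and let a query abandon a copy after more than $10T$ distant entries.

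With high probability, every close pair has a good copy in every layer. The indices are then correct for every stored subset, so it does not matter that their contents depend on earlier answers. Apply Theorem 5.4 with $\gamma^2=2/\eta$ and exponent $\eta/2$. ∎

## 6 Dynamic HAC lower bounds

### 6.1 Statement of the bounds

The following bounds apply to any algorithm that stores the dendrogram explicitly, under any of the three linkages. Each is obtained by repeatedly inserting and deleting one point, so it also holds for amortized and randomized algorithms.

**Theorem 6.1.** *On the line, for $0<\varepsilon\le0.09$ and $\Delta\ge\varepsilon^{-2}$, maintaining a $(1+\varepsilon)$-approximate dendrogram requires $\Omega(\varepsilon^{-1}\log\Delta)$ changes per update. Maintaining an exact dendrogram requires $\Omega(n)$ changes, even when $\Delta=O(n)$.*

**Theorem 6.2.** *There are $n$-point metrics with $\Delta=O(n^{1/5})$ in which maintaining a $\lambda$-approximate dendrogram requires $\Omega(n)$ changes per update for every $\lambda<1.03$.*

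Thus Theorem 4.5 has the optimal dependence on $\Delta$, and the approximation factor in Theorem 5.4 cannot be brought arbitrarily close to $1$.

### 6.2 Proof of the bounds

*Proof of Theorem 6.1.* Let $\lambda<a\le1.19$. Place points $x_0<\dots<x_{n-1}$ with $x_{j+1}-x_j=a^j$. We claim that every $\lambda$-approximate run makes $x_0,x_1$ siblings, then $x_2,x_3$, and so on.

Suppose that the pairs before $x_j$ have formed and that $x_j,x_{j+1},\dots$ are still singletons. The merge of $x_j$ with $x_{j+1}$ is available at cost $a^j$. Any other merge of two of these singletons costs at least $a^{j+1}$. By Lemma 3.1, merging one of them with a union of earlier pairs costs at least
$$a^{j-1}+a^{j-2}/2\ \ge\ a^{j+1}.$$
Neither alternative is allowed, which proves the claim.

After $x_0$ is deleted, the same argument pairs $x_1$ with $x_2$, $x_3$ with $x_4$, and so on. Hence $\Omega(n)$ pointers change. For $\lambda=1+\varepsilon$, take $a=1+2\varepsilon$ and $n=\lfloor\log_a(2\varepsilon\Delta)\rfloor$. For $\lambda=1$, take $a=1+1/n$. ∎

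*Proof of Theorem 6.2.* Let $a=1.03$.

*Construction:* Take a complete binary tree of height $h$. A node $x$ at depth $j$ has scale $s_x=a^{4j+1}$ and a point $u_x$. An internal node $x$, with children $y$ and $z$, also has points $v_x,w_x$ and the following edges.

| Edge | $u_xv_x$ | $v_xu_y$ | $u_xw_x$ and $v_xw_x$ | $w_xu_z$ |
|---|---|---|---|---|
| Length | $s_x$ | $as_x$ | $a^2s_x$ | $a^3s_x$ |

A trigger point $t$, which has the scale of the root, is joined to $u_{\mathrm{root}}$ by an edge of length $1$. Use shortest-path distances. Then $n=\Theta(2^h)$ and $\Delta=O(a^{4h})=O(n^{1/5})$. A point of scale $s$ is at distance at least $s/a^3$ from its neighbors in the graph, and at least $2s/a^7$ from all other points.

*Plans:* Without $t$, the plan is to merge $u_x$ with $v_x$ and then add $w_x$, for each internal $x$. With $t$, the plan is to merge $t$ with $u_{\mathrm{root}}$, and to merge $v_x$ with $u_y$ and $w_x$ with $u_z$ for each internal $x$. The points $u_x,v_x$ are siblings under the first plan but not under the second. It therefore suffices to show that every $\lambda$-approximate run carries out the relevant plan.

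*Correctness:* Call the sets produced by the planned merges so far, including the remaining singletons, *pieces*. A piece is *open* if the plan will merge it again. Consider the first unplanned merge that involves an open piece $A$, of scale $s$. Just before it, every cluster is an open piece or a union of pieces that are not open.

Let $m$ be the minimum linkage at that time. A planned merge of cost at most $a^3s$ is available, so $m\le a^3s$. We show that $\ell(A,B)\ge am$ for every other piece $B$, unless merging $A$ with $B$ is planned. By Lemma 3.1, this rules out the unplanned merge.

First suppose that $A$ and $B$ are not adjacent singletons. The only cycles in the graph are the triangles $u_xv_xw_x$. So, apart from the planned pair $\{u_x,v_x\},\{w_x\}$, two pieces are joined by at most one edge. That edge has weight at most $1/2$ under $\mu_A\times\mu_B$. Since $a^{11}<1.5$,
$$\ell(A,B)\ge\frac{s}{2a^3}+\frac{s}{a^7}\ge\frac{1.5s}{a^7}>a^4s\ge am.$$

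Now suppose that $A$ and $B$ are singletons joined by an unplanned edge. In each case, a merge cheaper by a factor of at least $a$ is available.

- Without $t$, the edges $v_xu_y$, $u_xw_x$, and $v_xw_x$ lose to $u_xv_x$. The edge $w_xu_z$ loses to the next planned merge at $x$, which costs at most $a^2s_x$.
- With $t$, the edges $u_xv_x$ and $u_xw_x$ lose to the planned edge of $u_x$, which has length at most $s_x/a$. The edge $v_xw_x$ loses to $v_xu_y$.

Thus both plans are forced, and inserting or deleting $t$ changes $\Omega(n)$ pointers. ∎

## 7 Conclusion

The three linkages that are hard to maintain on graphs can be maintained efficiently on points. In bounded doubling dimension, a $(1+\varepsilon)$-approximate dendrogram costs $\Theta(\log\Delta)$ per update. In arbitrary metrics, a sufficiently large constant approximation needs only $\Delta^\eta$ amortized changes per update, while a small constant can need $\Omega(n)$.

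Several questions remain. Can the factor $\Delta^\eta$ be made polylogarithmic while keeping a constant approximation? What is the smallest approximation factor that allows few changes in general metrics? Finally, does Ward's linkage admit a dynamic algorithm, even in the plane?

## References

1. A. Abboud, V. Cohen-Addad, and H. Houdrougé. Subquadratic high-dimensional hierarchical clustering. NeurIPS, 2019.
2. M. R. Ackermann, J. Blömer, D. Kuntze, and C. Sohler. Analysis of agglomerative clustering. *Algorithmica*, 2014.
3. A. Andoni and P. Indyk. Near-optimal hashing algorithms for approximate nearest neighbor in high dimensions. FOCS, 2006.
4. M. Bateni, L. Dhulipala, W. Fletcher, K. N. Gowda, D. E. Hershkowitz, R. Jayaram, and J. Łącki. Efficient centroid-linkage clustering. arXiv:2406.05066.
5. M. Bateni, L. Dhulipala, W. Fletcher, K. N. Gowda, D. E. Hershkowitz, R. Jayaram, and J. Łącki. Parallel hierarchical agglomerative clustering in low dimensions. arXiv:2507.20047.
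6. A. Beygelzimer, S. Kakade, and J. Langford. Cover trees for nearest neighbor. ICML, 2006.
7. Q. De Man, L. Dhulipala, and K. N. Gowda. Fully-dynamic parallel algorithms for single-linkage clustering. arXiv:2506.18384.
8. L. Dhulipala, D. Eisenstat, J. Łącki, V. Mirrokni, and J. Shi. Hierarchical agglomerative graph clustering in poly-logarithmic depth. NeurIPS, 2022.
9. G. Goranci, M. Henzinger, D. Leniowski, C. Schulz, and A. Svozil. Fully dynamic $k$-center clustering in doubling metrics. arXiv:1908.03948.
10. Y. Gu, J. Shun, Y. Sun, and G. E. Blelloch. A top-down parallel semisort. SPAA, 2015.
11. A. Kobren, N. Monath, A. Krishnamurthy, and A. McCallum. A hierarchical algorithm for extreme clustering. KDD, 2017.
12. R. Krauthgamer and J. R. Lee. Navigating nets: simple algorithms for proximity search. SODA, 2004.
13. S. Lattanzi, T. Lavastida, K. Lu, and B. Moseley. A framework for parallelizing hierarchical clustering methods. ECML PKDD, 2019.
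14. S. Meierhans, M. Probst Gutenberg, and Y.-C. Yeh. Dynamic connectivity, minimum spanning tree, and 2-edge connectivity with polylogarithmic worst-case update time. arXiv:2610.00491.
15. A. K. Menon et al. Online hierarchical clustering approximations. arXiv preprint, 2019.
16. N. Monath, A. Kobren, A. Krishnamurthy, M. Glass, and A. McCallum. Scalable hierarchical clustering with tree grafting. KDD, 2019.
17. B. Moseley, S. Vassilvitskii, and Y. Wang. Hierarchical clustering in general metric spaces using approximate nearest neighbors. AISTATS, 2021.
18. M. Schmidt and C. Sohler. Fully dynamic hierarchical diameter $k$-clustering and $k$-center. arXiv:1908.02645.
19. T. Tseng, L. Dhulipala, and J. Shun. Parallel batch-dynamic minimum spanning forest and the efficiency of dynamic agglomerative graph clustering. SPAA, 2022. arXiv:2205.04956.
20. S. Yu, L. Dhulipala, J. Łącki, and N. Parotsidis. DynHAC: fully dynamic approximate hierarchical agglomerative clustering. arXiv:2501.07745.
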